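# A parity proof of the linear lower bound for mutual exclusion on a multiple access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized mutual exclusion among $n$ processes sharing a channel without collision detection. Bienkowski, Klonowski, Korzeniowski and Kowalski proved that every algorithm that never errs has expected makespan at least $n/2$, even with a global clock and known $n$. This makes the problem exponentially harder than its Monte Carlo relaxation. We give a short proof of their lower bound, based on the linear dependence of any $n$ vectors in $\mathbb F_2^{\,n-1}$. The proof raises the bound to $n-1$, which is optimal up to one round. For completeness, we also prove the algorithmic side of the gap.

## 1. Introduction

In the mutual exclusion problem, processes repeatedly request a resource that only one of them may hold at a time. We consider the model of [1], in which the resource is also the only means of communication. There are $n$ processes, labeled $0,\dots,n-1$. They work in synchronous rounds, and each has its own independent random bits.

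**Multiple Access Channel (MAC).** A process cannot both transmit and listen in one round, and transmitting gives it no feedback. A transmission is *successful* if it is the only one in its round, and then every listener receives it. Throughout the paper there is no collision detection: in a round with no transmitter or with several, listeners hear the same *noise*. The processes may or may not have a global clock (GC), and may or may not know $n$ (KN).

**Mutual Exclusion Problem.** Each process cycles through the sections *remainder*, *entry*, *critical* and *exit*, changing sections between rounds. The algorithm governs the entry and exit sections. An adversary sets the lengths of the other two, and every critical section is finite. The model imposes two rules:

- a process in the remainder section never transmits;
- a process in the critical section transmits in every round.

The *exclusion* property forbids two processes to be in the critical section in the same round. A mutual exclusion algorithm must satisfy it with probability 1. Exit sections must also end (*unobstructed exit*), and whenever a process is in the entry section, some process must later enter the critical section (*no deadlock*). The stronger *no-lockout* property asks that every entry section ends. In *$\varepsilon$-mutual-exclusion*, a competition for the critical section may violate exclusion with probability $\varepsilon$; see Section 3.

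**Complexity Measure.** A *strategy* of the adversary fixes in advance the lengths of all remainder and critical sections. It may leave a process in the remainder section forever. The *makespan* of an execution is the greatest length of an interval in which some process is in the entry section and none is in the critical section. The *expected makespan* of an algorithm is the supremum, over strategies, of the expectation of this quantity.

### 1.1. Our Results

The main theorem of [1] is the lower bound behind its exponential gap: without collision detection, every randomized mutual exclusion algorithm has expected makespan at least $n/2$, even with GC and KN. In Section 2 we prove it from the definitions, with $n-1$ in place of $n/2$. We also observe that makespan $n$ is achievable.

The proof in [1] assigns to each process the transmission schedule of its entry section. It then needs a set of processes with two features: no member ever transmits alone, and two members tie for the shortest schedule. It obtains this set by alternating two deletion rules until a fixed point is reached. It counts the deletions to show that two processes survive, and derives both features from the fixed point.

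Our proof does without this construction, for two reasons.

1. We let the schedule run on into the critical section. All schedules then have the same length and end with a transmission. A set in which no one transmits alone automatically violates exclusion, so no tie is needed.
2. We ask for an *even* number of transmitters in each round. This condition is linear, so one linear dependence supplies the set.

Sections 3 and 4 are independent of the lower bound and supply the other side of the gap. With KN alone, $\varepsilon$-mutual-exclusion has makespan $O(\log n\cdot\log(1/\varepsilon))$, and no-lockout holds with probability 1.

### 1.2. Previous and Related Work

Deterministic mutual exclusion on a MAC was studied by Czyzowicz, Gąsieniec, Kowalski and Pelc [5], who proved an $\Omega(n)$ bound without collision detection. An earlier linear bound, for deterministic leader election, is due to Jurdziński, Kutyłowski and Zatopiański [6]. We quote these results from [1] and [2], respectively. The closest work is [1], and our comparison is with its conference version. We keep its plan of combining runs of single processes into one execution that none of them can tell from its own run.

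Parity is a known way to rule out lone transmitters. It appears, together with bounds on intersection-free families, in the lower bound for selective families of Clementi, Monti and Silvestri [4]; see also Chlebus, De Marco and Kowalski [3, Section 3]. In coding theory the same observation says that the support of a codeword is a stopping set [8]. Our contribution is to apply it to schedules that include the critical messages, where it gives the whole theorem.

The algorithm of Section 3 is that of [1, Section 3.2], with resignation replaced by a restart. It is built on the *Probability_Increase* procedure of Jurdziński and Stachowiak [7], and Lemma 3.2 is their wake-up bound, proved here in full.

## 2. Lower Bound for the Mutual Exclusion Problem

For a set $S$ of processes, let $\mathcal P_S$ be the following strategy. Each member of $S$ starts its entry section in round 1, and its one critical section lasts $n$ rounds. All other processes stay in the remainder section forever. The *solo run* of $p$ is the execution under $\mathcal P_{\{p\}}$. In it, $p$ hears noise whenever it listens, so the run depends only on the random bits of $p$.

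**Theorem 2.1.** *Let $n\ge2$. Without collision detection, every randomized mutual exclusion algorithm has expected makespan at least $n-1\ge n/2$, even with a global clock and known $n$. More precisely, some process spends at least $n-1$ rounds in the entry section of its solo run with probability 1.*

*Proof.* Suppose not. Then each process $p$ is, with positive probability, in the critical section in round $n-1$ of its solo run. There are finitely many transmission patterns for rounds $1,\dots,n-1$. So we can fix $v_p\in\{0,1\}^{n-1}$ such that the following event has positive probability:

> $A_p$: in its solo run, $p$ transmits in round $i\le n-1$ exactly when $v_p(i)=1$, and $p$ is in the critical section in round $n-1$.

A process in the critical section transmits, so $v_p(n-1)=1$.

The $n$ vectors $v_p$ are linearly dependent in $\mathbb F_2^{\,n-1}$. Hence there is a nonempty set $S$ with

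$$\sum_{p\in S}v_p(i)\equiv0\pmod 2\qquad\text{for } i=1,\dots,n-1. \tag{1}$$

Taking $i=n-1$ shows that $|S|$ is even, so $|S|\ge2$.

Run the algorithm against $\mathcal P_S$. Each $A_p$ concerns only the random bits of $p$, so with probability $\prod_{p\in S}\Pr[A_p]>0$ these events hold for all $p\in S$. In that case every member of $S$ follows its solo run through round $n-1$. Indeed, if all of them do so before round $i$, then they take their solo actions in round $i$. By (1) the number of transmitters is even, so every listener hears noise, as in its solo run.

Thus, with positive probability, all members of $S$ are in the critical section in round $n-1$. This contradicts exclusion. ∎

The proof uses neither no-deadlock nor unobstructed exit. For $n=1$ the bound $n/2$ is immediate, since the algorithm moves a process to the critical section only after a round in the entry section.

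Round robin shows that Theorem 2.1 is tight up to one round.

**Proposition 2.2.** *With a global clock and known $n$, there is a deterministic mutual exclusion algorithm with makespan at most $n$.*

*Proof.* Exit sections are empty, and processes in the entry section only listen. After round $t$, process $t\bmod n$ enters the critical section if it was in the entry section and heard noise in that round.

If exactly one process is in the critical section in round $t$, its message is received and no one enters. If there is none, at most one process enters. Exclusion follows by induction. The turn of a waiting process comes within $n$ rounds, and it then enters unless the critical section is occupied. ∎

## 3. An Algorithm for the $\varepsilon$-Mutual-Exclusion Problem

Here the processes know $n\ge2$ but have no global clock. For $0<\varepsilon\le1/2$, put

$$h=\lceil\log_2n\rceil,\qquad m=\lceil32\ln(1/\varepsilon)\rceil,\qquad k=hm.$$

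Exit sections are empty. A process starts its entry section with a counter $c=0$, and in each round it does the following.

1. It increases $c$ by one.
2. If $c\le k$, it listens. If $k+(i-1)m<c\le k+im$, where $1\le i\le h$, it is in *phase $i$*: it transmits with probability $2^{i-h-1}$ and listens otherwise.
3. If it has just received a message, it resets $c$ to 0. Otherwise, if $c=2k$, it enters the critical section.

A moment between rounds is *clean* if no process is in the critical section and all processes in the entry section have counter 0. The initial moment is clean.

The analysis in [1, Section 3.2] bounds the error probability of one competition that starts in an idle system. We understand $\varepsilon$-exclusion in the same per-competition sense, and allow the competition to start at any clean moment. After a failed competition, we claim no exclusion guarantee until the next clean moment.

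**Lemma 3.1.** *Suppose that $q$ transmits successfully in round $t$. Then $q$ is in the critical section in some round of $[t,t+k]$. No other process is in the critical section from round $t$ until that section ends, and it ends at a clean moment.*

*Proof.* Whenever $q$ transmits successfully, no other process is in the critical section, and all others in the entry section reset their counters. So no other process, including newcomers, transmits or is in the critical section during the next $k$ rounds.

If $q$ is in the entry section in round $t$, its counter exceeds $k$. It therefore reaches the critical section by round $t+k$, and its first message there is successful. By the observation above, each successful message from the critical section makes the next one successful. The last one leaves all counters at 0. ∎

**Lemma 3.2.** *Fix a strategy and a history ending at a clean moment. Let round 1 be the first later round with a process in the entry section. With probability at least $1-\varepsilon$, there is a successful transmission in rounds $1,\dots,2k$.*

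*Proof.* No process is in the critical section in these rounds, and no counter is reset before the first success. So, given no earlier success, each process $p$ transmits in round $t\le2k$ independently, with a predetermined probability $x_p(t)\le1/2$. This probability is nondecreasing in $t$.

Let $\sigma(t)=\sum_px_p(t)$, and let $s$ be the first round with $\sigma(s)\ge1/2$. The earliest process reaches probability $1/2$ in round $2k-m+1$, so $k<s\le2k-m+1$.

Let $s\le t<s+m$. Since round $s-1$, each process has advanced by at most one phase, and the probability in phase 1 is at most $1/n$. Hence $x_p(t)\le2x_p(s-1)+1/n$, which gives $1/2\le\sigma(t)\le2$. As $1-x\ge4^{-x}$ on $[0,1/2]$, the conditional probability of success in round $t$ is

$$\sum_px_p(t)\prod_{q\ne p}\bigl(1-x_q(t)\bigr)\ \ge\ \sigma(t)\,4^{-\sigma(t)}\ \ge\ \frac1{32}.$$

The probability of no success is therefore at most $(1-1/32)^m\le\varepsilon$. ∎

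**Theorem 3.3.** *In every execution, the algorithm has makespan at most $3k=O(\log n\cdot\log(1/\varepsilon))$. Given any history ending at a clean moment, with probability at least $1-\varepsilon$ the next critical section, if there is one, overlaps no other and ends at a clean moment.*

*Proof.* Let $p$ be in the entry section in round $t$. If rounds $t,\dots,t+2k-1$ contain no successful transmission, then $p$ reaches the critical section by round $t+2k$. Otherwise, Lemma 3.1 puts some process there in a round of $[t,t+3k]$. This bounds the makespan. The second claim follows by applying Lemma 3.1 to the first successful transmission given by Lemma 3.2. ∎

## 4. Fairness

In [1], no-lockout is obtained from an additional exit protocol, which selects the process that has lost most often. For no-lockout with probability 1, restarting is enough.

**Theorem 4.1.** *Against every strategy, the algorithm of Section 3 satisfies no-lockout with probability 1.*

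*Proof.* Suppose that $p$ stays in the entry section forever. Then its counter is reset infinitely often. By Lemma 3.1, infinitely many critical sections end at a clean moment while $p$ is waiting.

After each such moment, no process transmits for $k$ rounds. In the following round, $p$ transmits with probability $2^{-h}$, and every other process with probability at most $1/2$. So, whatever the history, $p$ succeeds with probability at least $2^{-h-n+1}$. It then enters the critical section by Lemma 3.1. The probability of failing infinitely many such trials is 0. ∎

Together, Theorems 2.1, 3.3 and 4.1 give the exponential gap. Exact exclusion costs at least $n-1$ rounds, even with GC and KN. For fixed $\varepsilon$, its relaxation costs $O(\log n)$ rounds with KN alone, even with fairness.
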